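\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fro}[1]{\left\|#1\right\|_{\mathsf F}}
\newcommand{\nuc}[1]{\left\|#1\right\|_{*}}
\newcommand{\col}[1]{\left\|#1\right\|_{\mathrm{col}}}
\newcommand{\row}[1]{\left\|#1\right\|_{\mathrm{row}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\mA{\bm A}\def\mB{\bm B}\def\mE{\bm E}\def\mF{\bm F}\def\mH{\bm H}
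\def\mI{\bm I}\def\mJ{\bm J}\def\mK{\bm K}\def\mM{\bm M}\def\mR{\bm R}
\def\mU{\bm U}\def\mV{\bm V}\def\mX{\bm X}\def\mY{\bm Y}\def\mZ{\bm Z}
\def\ve{\bm e}\def\vg{\bm g}\def\vh{\bm h}\def\vx{\bm x}\def\vy{\bm y}
\def\vs{\bm\sigma}\def\vphi{\bm\phi}\def\mG{\bm\Gamma}\def\mD{\bm\Delta}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\PT{\cP_T}\def\PP{\cP_{T^\perp}}\def\Xs{\mX^\natural}

\begin{document}
\title{Vectorized Hankel Lift for Calibrationless Parallel Imaging:\\ A Convex Approach with Nearly Optimal Acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of an image from incomplete Fourier samples that are taken simultaneously by $m$ coils with unknown sensitivities. When the sensitivities are trigonometric polynomials of width $s$, the vectorized Hankel matrix of the data has low rank. Calibrationless methods in magnetic resonance imaging complete this matrix, but the existing theory of Hankel completion does not show that they can omit any sample of a non-sparse image. We prove that nuclear norm minimization recovers the data exactly, and stably under noise, from a fraction $O(m_0^{-1}\log^2(ms))$ of the frequencies, where $m_0\le m$ is the effective number of coils. Neither a calibration region nor sparsity is required, and above a threshold resolution the fraction does not depend on the number of pixels. The sampling density follows certain leverage scores of the image, and it can be uniform if the image is modulated by random signs. A fraction $1/m$ is necessary even when the sensitivities are known.
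\end{abstract}

\section{Introduction}
\subsection{Problem formulation}
This paper is about parallel imaging when the coil sensitivities are not known. Let $G=\Z_N^D$ be a grid with $n=N^D$ pixels and let $u:G\to\C$ be an image. An array of $m$ coils has a sensitivity vector $\vs(t)\in\C^m$ at each pixel $t$. At the frequency $k\in G$ it records
\begin{equation}\label{eq:data}
\vx^\natural_k=\frac1{\sqrt n}\sum_{t\in G}\vs(t)u(t)e^{-2\pi i\ip kt/N}\in\C^m .
\end{equation}
Only the frequencies in a set $\Omega\subset G$ are visited, and this set is the same for all coils. The ratio $n/|\Omega|$ is called the acceleration.

If $\vs$ is known, then \eqref{eq:data} is a linear system with $n$ unknowns and $m|\Omega|$ equations, so one can hope for an acceleration close to $m$ \cite{sense}. In magnetic resonance imaging (MRI), however, $\vs$ changes from one scan to the next. It is usually estimated, explicitly or implicitly, from a fully sampled block of frequencies known as the calibration region \cite{grappa,espirit}. Calibrationless methods dispense with this block and rely on the smoothness of $\vs$. We use the common model
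\begin{equation}\label{eq:coil}
\vs(t)=\sum_{l\in S}\vh_l\,e^{2\pi i\ip lt/N},\qquad S=\{0,\dots,s-1\}^D,
\end{equation}
in which the vectors $\vh_l\in\C^m$ are unknown. A centered support is equivalent, after a shift of the frequencies. If $\widehat u$ denotes the unitary discrete Fourier transform (DFT) of $u$, then \eqref{eq:data} becomes
\begin{equation}\label{eq:conv}
\vx^\natural_k=\sum_{l\in S}\vh_l\,\widehat u_{k-l}.
\end{equation}
The task is to recover the whole matrix $\Xs=[\vx^\natural_k]_{k\in G}\in\C^{m\times n}$ from its columns in $\Omega$. Both factors in \eqref{eq:conv} are unknown, and $u$ is not assumed to be sparse in any basis.

Structured low rank completion has been used for this task since the SAKE method of Shin et al.\ \cite{sake}; see also \cite{ploraks,aloha} and the survey \cite{jmy}. The basic theoretical question is the following.
\begin{quote}\em
Can an efficient algorithm, with no calibration and no sparsity, provably attain an acceleration comparable to the number of coils?
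\end{quote}
To our knowledge this question was open, and no acceleration had been proved for these methods in this setting. We answer it affirmatively, up to a factor $\log^2(ms)$.

\subsection{Exploiting the low rank structure: Vectorized Hankel Lift}
Our starting point is the work of Chen, Gao, Mao and Wei \cite{vhl} on blind super-resolution. They treat each column of a matrix as a single entry of a Hankel matrix, minimize the nuclear norm of this \emph{vectorized Hankel matrix}, and certify the solution with estimates that keep the columns intact. Columns are also the units in which parallel imaging data are observed or lost.

Fix a window $W=\{0,\dots,w-1\}^D$. For $\mX=[\vx_k]\in\C^{m\times n}$ define
\begin{equation}\label{eq:lift}
\cH(\mX)=\big[\vx_{a+j}\big]_{a\in W,\;j\in G}\in\C^{m|W|\times n}.
\end{equation}
Setting $\vh_l=\bm0$ for $l\notin S$, we obtain from \eqref{eq:conv} that
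\begin{equation}\label{eq:factor}
\cH(\Xs)=\mK\,\big[\widehat u_{b+j}\big]_{b\in W-S,\;j\in G},\qquad \mK=\big[\vh_{a-b}\big]_{a\in W,\;b\in W-S}.
\end{equation}
Hence the rank $r$ of $\cH(\Xs)$ is at most $(w+s-1)^D$, while the number of rows is $mw^D$. This factorization is classical \cite{moulines,hb}, and it is the basis of \cite{sake}.

The regime is different from that of \cite{vhl}. With $\vphi_t=[e^{-2\pi i\ip at/N}]_{a\in W}$, the column space of $\cH(\Xs)$ is spanned by the vectors $\vphi_t\otimes\vs(t)$ for which $u(t)\ne0$. So every pixel acts as a point source. If $u$ and $\vs$ have no zeros, then $r\ge|W|$; see the proof of Lemma~\ref{lem:coil}. Let $\mU_a\in\C^{m\times r}$, $a\in W$, be the blocks of the matrix of left singular vectors. The usual incoherence parameter is
\[
\max_{a\in W}\fro{\mU_a}^2\ \ge\ \frac r{|W|}\ \ge\ 1,
\]
and guarantees in which the sampling rate must exceed it are void. We show that it can be replaced by the spectral norm
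\[
\Big\|\frac1{|W|}\sum_{a\in W}\mU_a\mU_a^*\Big\|,
\]
which can be $m$ times smaller. We also bound this norm, for every array, by an explicit quantity that involves only the directions of the vectors $\vs(t)$.

\subsection{Other Related Work}
For spectrally sparse signals, Hankel completion was analyzed by Chen and Chi \cite{emac}, and by Ye et al.\ \cite{ye} with a view to MRI. Zhang et al.\ \cite{zhang} treat several channels with a nonconvex algorithm. All of these results require a sampling rate of at least $r/|W|$ in our notation. The recent work \cite{lrip} concerns Gaussian measurements of a single spectrally sparse signal.

For parallel acquisition with known sensor profiles, Chun and Adcock \cite{chun} show that the number of samples per sensor can decrease in proportion to the number of sensors. The closest result that we know for unknown sensitivities is due to Ni and Strohmer \cite{ni}. Following the lifting approach of \cite{arr,ling}, they prove guarantees for a mixed norm program. Their image is sparse in a transform domain, and the number of sampled frequencies is at least of the order of the sparsity. Their result therefore gives no acceleration for the images considered here. Plonka and Riebe \cite{mocca} study the model \eqref{eq:coil} with a calibration region. With complete data, \eqref{eq:conv} is the blind multichannel deconvolution problem of \cite{moulines,hb}.

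Several of our tools are borrowed. The golfing scheme is due to Gross \cite{gross}. Tracking row and column norms along it was introduced by Y.~Chen \cite{ychen}, and sampling by leverage scores was added in \cite{cbsw}. The treatment of noise follows \cite{cp}. Periodic nonuniform sampling is familiar from multiband signals \cite{feng}, and spreading the spectrum by phase modulation was proposed for MRI in \cite{puy}. The fact that $\vphi_t\otimes\vs(t)$ lies in the signal subspace underlies ESPIRiT \cite{espirit}.

\subsection{Notation and Organization}
We write $\norm\cdot$, $\fro\cdot$ and $\nuc\cdot$ for the spectral (or Euclidean), Frobenius and nuclear norms, and $\ip\mA\mB=\trace(\mA^*\mB)$. The average over $a\in W$ is denoted by $\avg_a$. A matrix $\mZ$ with $m|W|$ rows has block rows $\mZ_a$, $a\in W$, of height $m$. The constants $c,c_1$ depend only on $D$, and $c$ may change from line to line.

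Let $P$ be a divisor of $N$ with $P\ge w$, and put $Q=\Z_P^D$. For $\kappa\in Q$, the \emph{class} $\kappa$ is the set $G_\kappa=\{k\in G:k\equiv\kappa\bmod P\}$. The diagonal projection of $\C^G$ onto this class is $\mJ_\kappa$. The shift $\mR_a$ is defined by $\mR_a\ve_j=\ve_{j+a}$, so that
\begin{equation}\label{eq:shift}
\cH(\mX)_a=\mX\mR_a,\qquad \mJ_\kappa\mR_a=\mR_a\mJ_{\kappa-a}.
\end{equation}
Since $w\le P$, the classes $\kappa-a$, $a\in W$, are distinct. For a failure probability $\delta\in(0,1)$ we set $\Lambda=\log(2mP^D/\delta)$.

Section~\ref{sec:main} states the recovery guarantee and some matching obstructions. Section~\ref{sec:arch} reduces the guarantee to two probabilistic lemmas, which are proved in Sections~\ref{sec:inj} and~\ref{sec:step}. Section~\ref{sec:aux} contains auxiliary estimates, and Section~\ref{sec:end} concludes.

\section{Vectorized Hankel Lift and Image Retrieval}\label{sec:main}
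\subsection{Vectorized Hankel Lift and recovery guarantee}
We select each class $\kappa\in Q$ independently with probability $p_\kappa$, and let $\Omega$ be the union of the selected classes. The pattern thus has period $P$. The choice $P=N$ gives independent sampling of individual frequencies.

The observations are vectors $\vy_k$, $k\in\Omega$, with $\sum_{k\in\Omega}\|\vy_k-\vx_k^\natural\|^2\le\eta^2$. A deviation from the model \eqref{eq:coil} can be counted as part of this error. We solve the semidefinite program
\begin{equation}\label{eq:opt}
\min_{\mX\in\C^{m\times n}}\ \nuc{\cH(\mX)}\quad\text{s.t.}\quad\sum_{k\in\Omega}\norm{\vx_k-\vy_k}^2\le\eta^2 .
\end{equation}
Our first assumption measures how many of the coils are really different.

\begin{assumption}\label{as:coil}
The sensitivities have the form \eqref{eq:coil}, $\vs(t)\neq\bm0$ for all $t\in G$, and for some $m_0\ge1$,
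\[
\norm\mG\le\frac1{m_0},\qquad\text{where}\quad \mG=\frac1n\sum_{t\in G}\frac{\vs(t)\vs(t)^*}{\norm{\vs(t)}^2}.
\]
\end{assumption}

Since $\trace\mG=1$, the \emph{effective number of coils} $1/\norm\mG$ lies between $1$ and $m$. No quantitative lower bound on $\norm{\vs(t)}$ or on the singular values of $\mK$ is assumed. With $\mH=[\vh_l]_{l\in S}$ and $s\le N$ we have $n^{-1}\sum_t\vs(t)\vs(t)^*=\mH\mH^*$, so the effective number is at least $\min_t\norm{\vs(t)}^2/\norm\mH^2$. For example, take $m=s^D$ coils whose profiles are Dirichlet kernels centered on an equispaced grid. Then $\mH$ is a multiple of a unitary matrix, and $m_0=m$ is admissible.

The second assumption ties the sampling density to the image. Let $\mathcal U\subset\C^G$ be the span of the shifted spectra $[\widehat u_{k+b}]_{k\in G}$, $b\in W-W-S$. Let $\mM_{\mathcal U}$ be the orthogonal projection onto it, and define the leverage of a class by
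\begin{equation}\label{eq:lev}
\ell_\kappa(u)=\trace(\mJ_\kappa\mM_{\mathcal U}).
\end{equation}
If $s\le w$, then for every image
\begin{equation}\label{eq:sumlev}
\sum_{\kappa\in Q}\ell_\kappa(u)=\dim\mathcal U\le(2w+s-2)^D\le(3w)^D .
\end{equation}

\begin{assumption}\label{as:samp}
The window has width $w=\lceil Dsm_0\rceil$, the period satisfies $P\ge w$, and for a sufficiently large constant $c$,
\[
p_\kappa\ge\min\Big\{1,\ c\Lambda^2\Big(\frac1{m_0}+\ell_\kappa(u)\Big)\Big\}\qquad\text{for all }\kappa\in Q.
\]
\end{assumption}

\begin{theorem}[Recovery without calibration]\label{thm:main}
Let $u$ be any image. Under Assumptions~\ref{as:coil} and~\ref{as:samp}, with probability at least $1-\delta$, every solution $\widehat\mX$ of \eqref{eq:opt} satisfies
\begin{equation}\label{eq:err}
\|\widehat\mX-\Xs\|_{\mathsf F}\le25\sqrt{mm_0w^D}\;\eta .
\end{equation}
In particular, $\Xs$ is the unique solution when $\eta=0$. For the smallest admissible $p_\kappa$,
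\begin{equation}\label{eq:frac}
\frac{\mathbb E|\Omega|}n\le c\Lambda^2\Big(\frac1{m_0}+\frac{(3w)^D}{P^D}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Let $N\ge3wm_0^{1/D}$ be a power of two, and let $P$ be the least power of two with $P\ge3wm_0^{1/D}$. Then \eqref{eq:frac} is $O(m_0^{-1}\log^2(2ms/\delta))$. Neither this fraction nor the factor in \eqref{eq:err} depends on $n$.
\end{remark}

Only upper bounds on the leverages are needed. For instance, suppose that $3w\le N$ and $|u(t)|\ge\beta>0$ for all $t$. The Gram matrix of the shifted spectra is then at least $n\beta^2\mI$, whence
\[
\ell_\kappa(u)\le\frac1{n\beta^2}\sum_{k\in G_\kappa}\ \sum_{b\in W-W-S}|\widehat u_{k+b}|^2 .
\]
So an envelope of the power spectrum yields an admissible density. If the image is modulated by random signs before acquisition, no information about it is needed at all.

\begin{corollary}[Uniform sampling]\label{cor:unif}
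Let Assumption~\ref{as:coil} hold and let $w=\lceil Dsm_0\rceil$. Let $P$ be the least power of two with $P^D\ge m_0((3w)^D+\log(1/\delta))$, and suppose that $P$ divides $N$. Let $u(t)=\varepsilon_tv(t)$, where $v$ is an arbitrary fixed image and the $\varepsilon_t$ are independent uniform signs, independent of $\Omega$. If every class is selected with the same probability
\[
p\ge\min\Big\{1,\ \frac{c\log^2(2ms/\delta)}{m_0}\Big\},
\]
then \eqref{eq:err} holds with probability at least $1-2\delta$.
\end{corollary}

\subsection{Necessary conditions on the sampling pattern}
The next proposition applies to every reconstruction method.

\begin{proposition}\label{prop:lower}
Let Assumption~\ref{as:coil} hold and let $s\le N$.
\begin{enumerate}
\item[(a)] If $|\Omega|<n/\rank(\mH)$, then for every image there is another image which, with the same $\vs$, has the same samples on $\Omega$ but a different data matrix.
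\item[(b)] If individual frequencies are sampled independently with probability $p$, then the conclusion of (a) holds with probability at least $1-\exp(-\lfloor N/s\rfloor^D(1-p)^{s^D})$.
\item[(c)] If $\Omega\ne G$, then there is an image for which an arbitrarily small change of the $\vh_l$ alters the data matrix but none of the samples.
\end{enumerate}
\end{proposition}
\begin{proof}
The linear map $u\mapsto\Xs$ is injective because $\vs$ has no zeros. In (a), every sample lies in the range of $\mH$, so the map from $u$ to the samples has a nontrivial kernel.

For (b), if $\Omega$ misses $k+S$, then by \eqref{eq:conv} no sample depends on $\widehat u_k$. There are $\lfloor N/s\rfloor^D$ disjoint translates of $S$, and they are missed independently, each with probability $(1-p)^{s^D}$.

For (c), take $k\notin\Omega$ and let $\widehat u$ be the indicator of $k$. Changing $\vh_0$ changes only the column $\vx_k^\natural$.
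\end{proof}

By (a), the acceleration never exceeds $m$, so Theorem~\ref{thm:main} is optimal up to the factor $\log^2(ms)$ when $m_0$ is comparable to $m$. By (b), independent sampling at a fixed rate $p<1$ fails as $n\to\infty$. This is why we use periodic patterns. By (c), some link between the image and the pattern, such as Assumption~\ref{as:samp} or random modulation, cannot be avoided.

\subsection{Image retrieval and extension to several sources}
The inverse DFT of $\Xs$ gives the coil images $\vs(t)u(t)$, and hence the root-sum-of-squares image $\norm{\vs(t)}|u(t)|$. By Parseval's identity and the triangle inequality, the $\ell_2$ errors of both are bounded by the right-hand side of \eqref{eq:err}. Separating $u$ from $\vs$ is then a problem with complete data, for which we refer to \cite{hb,espirit}.

In simultaneous multi-slice imaging and in convolutive mixtures, several sources are superimposed. The guarantee carries over.

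\begin{theorem}\label{thm:multi}
Let $\Xs$ be a sum of $d$ matrices of the form \eqref{eq:conv}, with images $u_1,\dots,u_d$ and sensitivities $\vs_1,\dots,\vs_d$. Suppose that $\vs_1(t),\dots,\vs_d(t)$ are linearly independent for each $t$. Let $\mG$ be the average over $t$ of the orthogonal projections onto their span, and suppose that $\norm\mG\le1/m_0$ with $m_0\ge1$. Take $w=\lceil dDsm_0\rceil$, and define $\mathcal U$ from the shifted spectra of all $d$ images. If $P$ and $p_\kappa$ are as in Assumption~\ref{as:samp}, then Theorem~\ref{thm:main} holds with $d(3w)^D$ in place of $(3w)^D$ in \eqref{eq:frac}.
\end{theorem}

\section{Proof Architecture of Main Result}\label{sec:arch}
\subsection{Preliminaries}
Let $\cH(\Xs)=\mU\bm\Sigma\mV^*$ be a compact singular value decomposition of rank $r$. We may assume $r\ge1$, since for $\Xs=\bm0$ the only solution of \eqref{eq:opt} is $\bm0$. The results above follow from a completion theorem that holds for any matrix and any window.

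\begin{theorem}\label{thm:gen}
Let $\Xs\in\C^{m\times n}$ be arbitrary and let $w\le P$. Suppose that $\nu\in(0,1]$ and $\ell_\kappa\ge0$ satisfy
\begin{equation}\label{eq:inc}
\big\|\avg_a\mU_a\mU_a^*\big\|\le\nu,\qquad \fro{\mJ_{\kappa-a}\mV}^2\le\ell_\kappa\quad(\kappa\in Q,\ a\in W).
\end{equation}
Put $q_\kappa=\nu+\ell_\kappa$. If $p_\kappa\ge\min\{1,c\Lambda^2q_\kappa\}$ for all $\kappa$, with $c$ sufficiently large, then with probability at least $1-\delta$ every solution of \eqref{eq:opt} satisfies
\[
\|\widehat\mX-\Xs\|_{\mathsf F}\le25\sqrt{m|W|/\nu}\;\eta .
\]
\end{theorem}

We first verify \eqref{eq:inc} for parallel imaging data. The matrix $\mK$ may be arbitrarily ill conditioned, so we use a trace argument instead of a bound on its inverse.

\begin{lemma}\label{lem:coil}
Under Assumption~\ref{as:coil}, if $Dsm_0\le w\le N$, then $\|\avg_a\mU_a\mU_a^*\|\le3/m_0$.
\end{lemma}
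\begin{proof}
Define
\[
\mM=\frac1n\sum_{t\in G}\vphi_t\vphi_t^*\otimes\frac{\vs(t)\vs(t)^*}{\norm{\vs(t)}^2}.
\]
Since $w\le N$, we have $n^{-1}\sum_t\vphi_t\vphi_t^*=\mI$, and so $\bm0\preceq\mM\preceq\mI$. Every diagonal block of $\mM$ equals $\mG$. Thus $\trace\mM=|W|$, and in particular $\rank\mM\ge|W|$.

Let $\mM_K$ be the orthogonal projection onto the range of $\mK$. By \eqref{eq:coil},
\[
\vphi_t\otimes\vs(t)=\mK\,[e^{-2\pi i\ip bt/N}]_{b\in W-S}.
\]
Hence the range of $\mM$ lies in that of $\mK$, which gives $\mM\preceq\mM_K$. By \eqref{eq:factor} we also have $\mU\mU^*\preceq\mM_K$. Therefore $\avg_a\mU_a\mU_a^*\preceq\mG+\mG'$, where $\mG'$ is the average of the diagonal blocks of $\mM_K-\mM$. The matrix $\mG'$ is positive semidefinite, so
\[
\norm{\mG'}\le\trace\mG'\le\frac{(w+s-1)^D-w^D}{w^D}\le e^{1/m_0}-1\le\frac2{m_0}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:image}
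For data of the form \eqref{eq:conv}, $\fro{\mJ_{\kappa-a}\mV}^2\le\ell_\kappa(u)$ for all $\kappa\in Q$ and $a\in W$.
\end{lemma}
\begin{proof}
By \eqref{eq:factor}, the columns of the complex conjugate $\overline\mV$ lie in the span of $[\widehat u_{j+b}]_{j\in G}$, $b\in W-S$. So the columns of $\mR_a\overline\mV$ are orthonormal vectors in $\mathcal U$. By \eqref{eq:shift},
\[
\fro{\mJ_{\kappa-a}\mV}^2=\|\mJ_\kappa\mR_a\overline\mV\|_{\mathsf F}^2\le\trace(\mJ_\kappa\mM_{\mathcal U}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:multi}]
Apply Theorem~\ref{thm:gen} with $\nu=\min\{1,3/m_0\}$ and $\ell_\kappa=\ell_\kappa(u)$. Condition \eqref{eq:inc} holds by the two lemmas and $\norm{\mU_a}\le1$. The bound \eqref{eq:frac} follows from \eqref{eq:sumlev}.

For $d$ sources, replace $\mK$ by the concatenation of the $d$ corresponding matrices. In the definition of $\mM$, use the projection onto the span of $\vs_1(t),\dots,\vs_d(t)$. Then $\trace\mM=d|W|$ and $\rank\mK\le d(w+s-1)^D$, so $\trace\mG'\le d(e^{1/(dm_0)}-1)\le2/m_0$. The proof of Lemma~\ref{lem:image} is unchanged, and $\dim\mathcal U\le d(3w)^D$.
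\end{proof}

Corollary~\ref{cor:unif} is proved in Section~\ref{sec:aux}. Until then we work in the setting of Theorem~\ref{thm:gen}. Taking the trace in \eqref{eq:inc} gives
\begin{equation}\label{eq:rnu}
r\le\nu m|W| .
\end{equation}
Let $\cM(\mZ)=\avg_a\mZ_a\mR_a^*$. Then $\cH/\sqrt{|W|}$ is an isometry and $\cH^*=|W|\cM$. Consequently the maps
\[
\Pi_\kappa(\mZ)=\cH\big(\cM(\mZ)\mJ_\kappa\big),\qquad\kappa\in Q,
\]
are mutually orthogonal projections. Their sum $\Pi$ projects onto the range of $\cH$. We let
\[
\cO=\cI-\Pi+\sum_{\kappa\text{ selected}}\Pi_\kappa ,
\]
which is again an orthogonal projection.

Fix $L=c_1\Lambda$ with $c_1$ large. Call probabilities $(\theta_\kappa)$ \emph{admissible} if, for each $\kappa$, either $\theta_\kappa=1$ or $\theta_\kappa\ge Lq_\kappa$. Given independent Bernoulli variables $\chi_\kappa$ with these means, we set
\begin{equation}\label{eq:E}
\xi_\kappa=1-\frac{\chi_\kappa}{\theta_\kappa},\qquad \cE=\sum_{\kappa\in Q}\xi_\kappa\Pi_\kappa .
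\end{equation}
The $\xi_\kappa$ have mean zero, and both $|\xi_\kappa|$ and $\mathbb E\xi_\kappa^2$ are at most $1/(Lq_\kappa)$. Note that $\xi_\kappa=0$ when $\theta_\kappa=1$.

We use the matrix Bernstein inequality \cite[Theorem 1.6]{tropp}. It states that independent mean zero $d_1\times d_2$ matrices $\mY_i$ with $\norm{\mY_i}\le b$ satisfy
\[
\mathbb P\Big\{\Big\|\sum_i\mY_i\Big\|\ge\tau\Big\}\le(d_1+d_2)\exp\Big(\frac{-\tau^2/2}{v+b\tau/3}\Big),
\]
where $v$ is the larger of $\|\sum_i\mathbb E\mY_i\mY_i^*\|$ and $\|\sum_i\mathbb E\mY_i^*\mY_i\|$. The following form has no dependence on $n$.

\begin{lemma}\label{lem:bern}
Call fixed matrices $(\mM_\kappa)_{\kappa\in Q}$ \emph{$\beta$-bounded} if each has rank at most $(mP^D)^2$ and
\[
\norm{\mM_\kappa}\le\beta q_\kappa,\qquad\Big\|\sum_\kappa\frac{\mM_\kappa\mM_\kappa^*}{q_\kappa}\Big\|\le\beta^2,\qquad\Big\|\sum_\kappa\frac{\mM_\kappa^*\mM_\kappa}{q_\kappa}\Big\|\le\beta^2 .
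\]
For such matrices, admissible probabilities and $0<\gamma\le1$,
\[
\mathbb P\Big\{\Big\|\sum_\kappa\xi_\kappa\mM_\kappa\Big\|>\gamma\beta\Big\}\le2(mP^D)^3e^{-\gamma^2L/3}.
\]
\end{lemma}
\begin{proof}
Restrict all $\mM_\kappa$ to the sum of their column spaces and the sum of their row spaces. Each sum has dimension at most $(mP^D)^3$. Now apply the Bernstein inequality with $b=\beta/L$ and $v\le\beta^2/L$.
\end{proof}

We always take $\gamma\ge4^{-D-2}$. So the failure probability of each application is at most
\begin{equation}\label{eq:d0}
\delta_0=2(mP^D)^3\exp(-16^{-D-2}L/3).
\end{equation}

\subsection{Deterministic optimality condition}
Let $T$ be the space of matrices $\mU\mA+\mB\mV^*$. The orthogonal projection onto $T$ is $\PT=\cP_1+\cP_2$, where
\[
\cP_1(\mZ)=\mU\mU^*\mZ,\qquad\cP_2(\mZ)=(\mI-\mU\mU^*)\mZ\mV\mV^* .
\]

\begin{theorem}\label{thm:det}
Suppose that
\begin{equation}\label{eq:inj}
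\fro{\cO(\mZ)}^2\ge\frac\nu2\fro\mZ^2\qquad\text{for all }\mZ\in T,
\end{equation}
and that there is a matrix $\mY$ with
\begin{equation}\label{eq:cert}
\cO(\mY)=\mY,\qquad\fro{\mU\mV^*-\PT(\mY)}\le\frac{\sqrt\nu}8,\qquad\norm{\PP(\mY)}\le\frac14 .
\end{equation}
Then every solution of \eqref{eq:opt} satisfies $\|\widehat\mX-\Xs\|_{\mathsf F}\le25\sqrt{m|W|/\nu}\,\eta$.
\end{theorem}
\begin{proof}
Put $\mD=\cH(\widehat\mX-\Xs)$ and $\epsilon=2\sqrt{|W|}\,\eta$. Both $\widehat\mX$ and $\Xs$ are feasible and $\Pi(\mD)=\mD$, so $\fro{\cO(\mD)}\le\epsilon$. By \eqref{eq:inj},
\begin{equation}\label{eq:tan}
\fro{\PT(\mD)}\le\sqrt{2/\nu}\,\big(\epsilon+\nuc{\PP(\mD)}\big).
\end{equation}
By \eqref{eq:cert} we have $\norm\mY\le2$. Since $\mY$ has $m|W|$ rows, it follows that
\[
|\ip\mY\mD|=|\ip\mY{\cO(\mD)}|\le2\sqrt{m|W|}\,\epsilon .
\]
Write $\mU\mV^*=\mY+(\mU\mV^*-\PT(\mY))-\PP(\mY)$. The optimality of $\widehat\mX$ and the subgradient inequality for the nuclear norm give
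\begin{align*}
0&\ge\operatorname{Re}\ip{\mU\mV^*}\mD+\nuc{\PP(\mD)}\\
&\ge-2\sqrt{m|W|}\,\epsilon-\frac{\sqrt\nu}8\fro{\PT(\mD)}+\frac34\nuc{\PP(\mD)}\\
&\ge-\Big(2\sqrt{m|W|}+\frac14\Big)\epsilon+\frac12\nuc{\PP(\mD)},
\end{align*}
where the last line uses \eqref{eq:tan}. Thus $\nuc{\PP(\mD)}\le4.5\sqrt{m|W|}\,\epsilon$. Another use of \eqref{eq:tan} yields $\fro\mD\le12.5\sqrt{m|W|/\nu}\,\epsilon$. Finally, $\fro\mD=\sqrt{|W|}\,\|\widehat\mX-\Xs\|_{\mathsf F}$.
\end{proof}

\subsection{Constructing the dual certificate}
Let $i_0=\lceil\log_2(16\sqrt{m|W|})\rceil$, so that $i_0\le9\Lambda$. Put $\theta_\kappa=1-(1-p_\kappa)^{1/i_0}$. The set of selected classes has the law of a union of $i_0$ independent batches, each of which contains the class $\kappa$ with probability $\theta_\kappa$. We have $\theta_\kappa\ge p_\kappa/i_0$, and $\theta_\kappa=1$ if $p_\kappa=1$. So both $(\theta_\kappa)$ and $(p_\kappa)$ are admissible, provided that $c\ge9c_1$ in Theorem~\ref{thm:gen}.

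Let $\cE_i$ be the operator \eqref{eq:E} of the $i$th batch. Define
\begin{equation}\label{eq:golf}
\mZ^0=\mU\mV^*,\qquad\mZ^i=\PT\cE_i(\mZ^{i-1}),\qquad\mY=\sum_{i=1}^{i_0}(\cI-\cE_i)(\mZ^{i-1}).
\end{equation}
To follow the iterates, we introduce the weights $\omega_\kappa=\min_{a\in W}q_{\kappa+a}$. They satisfy
\begin{equation}\label{eq:omega}
\nu\le\omega_{\kappa-a}\le q_\kappa\quad(a\in W),\qquad\fro{\mJ_\kappa\mV}^2\le\omega_\kappa .
\end{equation}
For a matrix $\mA$ with $n$ columns and a matrix $\mB$ with $m|W|$ rows, let
\begin{equation}\label{eq:norms}
\col\mA^2=\max_{\kappa\in Q}\ \avg_a\frac{\fro{\mA\mJ_{\kappa-a}}^2}{\omega_{\kappa-a}},\qquad
\row\mB^2=\frac1\nu\big\|\avg_a\mB_a\mB_a^*\big\| .
\end{equation}
These are norms, and the second is where the gain from the coils enters. They obey
\begin{equation}\label{eq:rules}
\col{\mV^*}\le1,\quad\row\mU\le1,\quad\col{\mM\mA}\le\norm\mM\col\mA,\quad\row{\mB\mM}\le\row\mB\norm\mM .
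\end{equation}
We say that $\mZ$ is \emph{$\alpha$-regular} if $\mZ=\mU\mA+\mB\mV^*$ with
\[
\max\{\norm\mA,\ \norm\mB,\ \col\mA,\ \row\mB\}\le\alpha .
\]
Such a matrix has $\fro\mZ\le2\alpha\sqrt r$. The matrix $\mZ^0$ is $1$-regular, with $\mA=\mV^*$ and $\mB=\bm0$.

\subsection{Validating the dual certificate and completing the proof}
In the next two lemmas, $\cE$ is formed from admissible probabilities.

\begin{lemma}\label{lem:inj}
With probability at least $1-2\delta_0$, we have $\norm{\PT\cE\PT}\le1/2$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $\mZ$ be a fixed $\alpha$-regular matrix. With probability at least $1-(P^D+2)\delta_0$, we have $\norm{\cE(\mZ)}\le\alpha/8$ and $\PT\cE(\mZ)$ is $(\alpha/2)$-regular.
\end{lemma}

\paragraph{Validating \eqref{eq:inj}.}
Apply Lemma~\ref{lem:inj} to the whole sample, with probabilities $p_\kappa$. Since $p_\kappa\ge\nu$ and $\nu\le1$,
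\[
\cI-\cE=\cI-\Pi+\sum_{\kappa\text{ selected}}p_\kappa^{-1}\Pi_\kappa\preceq\nu^{-1}\cO .
\]
Hence $\fro{\cO(\mZ)}^2\ge\nu\ip\mZ{(\cI-\cE)(\mZ)}\ge\frac\nu2\fro\mZ^2$ for all $\mZ\in T$.

\paragraph{Validating \eqref{eq:cert}.}
The range of $\cI-\cE_i$ is contained in that of $\cO$, so $\cO(\mY)=\mY$. The matrix $\mZ^{i-1}$ is independent of the $i$th batch. We may therefore apply Lemma~\ref{lem:step} conditionally for $i=1,\dots,i_0$. It shows that $\mZ^i$ is $2^{-i}$-regular and that $\|\cE_i(\mZ^{i-1})\|\le2^{1-i}/8$.

The sum $\PT(\mY)=\sum_i(\mZ^{i-1}-\mZ^i)$ telescopes. By \eqref{eq:rnu} and the choice of $i_0$,
\[
\fro{\mU\mV^*-\PT(\mY)}=\fro{\mZ^{i_0}}\le2^{1-i_0}\sqrt r\le\frac{\sqrt\nu}8 .
\]
Since $\mZ^{i-1}\in T$ and $\PP$ does not increase the spectral norm,
\[
\norm{\PP(\mY)}\le\sum_{i=1}^{i_0}\|\cE_i(\mZ^{i-1})\|\le\frac14 .
\]

The total failure probability is at most $(i_0(P^D+2)+2)\delta_0$. By \eqref{eq:d0} and $L=c_1\log(2mP^D/\delta)$, this is at most $\delta$ when $c_1$ is large. Theorem~\ref{thm:gen} now follows from Theorem~\ref{thm:det}.\qed

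\section{Proof of Lemma \ref{lem:inj}}\label{sec:inj}
The dimension of $T$ grows with $n$, so a direct use of the Bernstein inequality would cost a factor $\log n$. We split the operator instead. From $\PT\cE\PT=\cP_1\cE\cP_1+\cP_1\cE\cP_2+\cP_2\cE\PT$ we obtain
\begin{equation}\label{eq:split}
\norm{\PT\cE\PT}\le\norm{\cP_1\cE\cP_1}+2\norm{\PT\cE\cP_2}.
\end{equation}

\subsection{The term of small rank}
The operators $\PT\Pi_\kappa\cP_2$ have rank at most $m|W|r\le(mP^D)^2$. By Lemma~\ref{lem:basic}, $\norm{\PT\Pi_\kappa}^2\le q_\kappa$, and therefore also $\norm{\cP_2\Pi_\kappa}^2\le q_\kappa$. It follows that $\norm{\PT\Pi_\kappa\cP_2}\le q_\kappa$ and
\[
\sum_\kappa\frac{\PT\Pi_\kappa\cP_2\Pi_\kappa\PT}{q_\kappa}\preceq\sum_\kappa\PT\Pi_\kappa\PT\preceq\cI,\qquad
\sum_\kappa\frac{\cP_2\Pi_\kappa\PT\Pi_\kappa\cP_2}{q_\kappa}\preceq\sum_\kappa\cP_2\Pi_\kappa\cP_2\preceq\cI .
\]
The family is thus $1$-bounded. By Lemma~\ref{lem:bern}, $\norm{\PT\cE\cP_2}\le1/8$ except with probability $\delta_0$.

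\subsection{The periodic term}
For $\mZ=\mU\mA$ we have $\fro\mZ=\fro\mA$ and
\begin{equation}\label{eq:quad}
\ip\mZ{\cE(\mZ)}=\sum_{k\in G}\xi_{k\bmod P}\,\Big\||W|^{-1/2}\sum_{a\in W}\mU_a\mA\ve_{k-a}\Big\|^2 .
\end{equation}
Every period contributes the same random quadratic form, so one application of Lemma~\ref{lem:bern} will suffice.

Represent $Q$ by the cube $\{0,\dots,P-1\}^D$ in $\Z^D$, and let $I\subset\Z^D$ be this cube minus $W$, in the sense of a difference set. For $\vg=(\vg_j)_{j\in I}$ with $\vg_j\in\C^r$, define
\[
\bm\Phi_\kappa\vg=|W|^{-1/2}\sum_{a\in W}\mU_a\vg_{\kappa-a}\in\C^m .
\]
Then $\bm\Phi_\kappa\bm\Phi_\kappa^*=\avg_a\mU_a\mU_a^*$, so $\norm{\bm\Phi_\kappa}^2\le\nu\le q_\kappa$. By the Cauchy--Schwarz inequality,
\[
\sum_\kappa\norm{\bm\Phi_\kappa\vg}^2\le\sum_\kappa\sum_{a\in W}\norm{\mU_a\vg_{\kappa-a}}^2\le\sum_{j\in I}\norm{\mU\vg_j}^2=\norm\vg^2 .
\]
Hence the matrices $\bm\Phi_\kappa^*\bm\Phi_\kappa$, which have rank at most $m$, are $1$-bounded. Except with probability $\delta_0$,
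\[
\Big\|\sum_\kappa\xi_\kappa\bm\Phi_\kappa^*\bm\Phi_\kappa\Big\|\le2^{-D-2}.
\]
For $b$ in the class $G_0$, let $\vg^b=(\mA\ve_{b+j})_{j\in I}$. The right-hand side of \eqref{eq:quad} equals $\sum_{b\in G_0}\sum_\kappa\xi_\kappa\|\bm\Phi_\kappa\vg^b\|^2$. The cube $I$ has side less than $2P$, so each column of $\mA$ occurs at most $2^D$ times among the $\vg^b$. Therefore $|\ip\mZ{\cE(\mZ)}|\le\frac14\fro\mA^2$. Since $\cE$ is self-adjoint, $\norm{\cP_1\cE\cP_1}\le1/4$. Inserting both bounds into \eqref{eq:split} proves the lemma.\qed

\section{Proof of Lemma \ref{lem:step}}\label{sec:step}
Put $\mX_\kappa=\cM(\mZ)\mJ_\kappa$ and $\mE=\cE(\mZ)=\sum_\kappa\xi_\kappa\cH(\mX_\kappa)$. Lemma~\ref{lem:reg} below gives, for all $\kappa,\kappa_0\in Q$,
\begin{align}
\fro{\mX_\kappa}&\le2\alpha\sqrt{\nu q_\kappa}\le2\alpha q_\kappa,\label{eq:e1}\\
\sum_\kappa\mX_\kappa\mX_\kappa^*&\preceq4\alpha^2\nu\mI,\label{eq:e2}\\
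\sum_{\kappa\in\kappa_0+W-W}\frac{\fro{\mX_\kappa}^2}{q_\kappa}&\le4\cdot3^D\alpha^2.\label{eq:e3}
\end{align}
The index set in \eqref{eq:e3} is understood as a subset of $Q$. We bound $\norm\mE$, $\col{\mU^*\mE}$ and $\row{\mE\mV}$ in turn. Each time we apply Lemma~\ref{lem:bern} with $\beta=2\cdot3^{D/2}\alpha$ and $\gamma=3^{-D/2}/16$, so that $\gamma\beta=\alpha/8$. All the matrices involved have rank at most $m|W|$.

\subsection{The spectral norm}
By \eqref{eq:shift}, the block row $a$ of $\cH(\mX_\kappa)$ is supported on the class $\kappa-a$. These classes are distinct, and therefore
\[
\cH(\mX_\kappa)\cH(\mX_\kappa)^*=\mI\otimes\mX_\kappa\mX_\kappa^*,\qquad
\cH(\mX_\kappa)^*\cH(\mX_\kappa)\preceq\fro{\mX_\kappa}^2\sum_{a\in W}\mJ_{\kappa-a}.
\]
The first identity, with \eqref{eq:e1}, \eqref{eq:e2} and $q_\kappa\ge\nu$, gives
\[
\norm{\cH(\mX_\kappa)}\le2\alpha q_\kappa,\qquad\sum_\kappa\frac{\cH(\mX_\kappa)\cH(\mX_\kappa)^*}{q_\kappa}\preceq4\alpha^2\mI .
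\]
The second relation, with \eqref{eq:e3}, gives
\[
\sum_\kappa\frac{\cH(\mX_\kappa)^*\cH(\mX_\kappa)}{q_\kappa}\preceq\sum_{j\in Q}\mJ_j\sum_{\kappa\in j+W}\frac{\fro{\mX_\kappa}^2}{q_\kappa}\preceq\beta^2\mI .
\]
So $\norm\mE\le\alpha/8$ except with probability $\delta_0$.

\subsection{The column norm}
Fix $\kappa_0\in Q$. Let $\vg_\kappa$ be the vector that lists all entries of the matrices
\[
(|W|\omega_j)^{-1/2}\,\mU^*\cH(\mX_\kappa)\mJ_j,\qquad j\in\kappa_0-W .
\]
Then $\col{\mU^*\mE}$ is the maximum over $\kappa_0$ of $\|\sum_\kappa\xi_\kappa\vg_\kappa\|$.

The matrix $\mU^*\cH(\mX_\kappa)\mJ_j$ equals $\mU_a^*\mX_\kappa\mR_a$ if $j=\kappa-a$ for some $a\in W$, and it vanishes otherwise. Thus $\vg_\kappa=\bm0$ unless $\kappa\in\kappa_0+W-W$. Since $\omega_j\ge\nu$,
\[
\norm{\vg_\kappa}^2\le\frac1\nu\avg_a\fro{\mU_a^*\mX_\kappa}^2\le\fro{\mX_\kappa}^2 .
\]
By \eqref{eq:e1} and \eqref{eq:e3}, the vectors $\vg_\kappa$ are $\beta$-bounded. A union bound over $\kappa_0$ shows that $\col{\mU^*\mE}\le\alpha/8$ except with probability $P^D\delta_0$.

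\subsection{The row norm}
Let $\widetilde\mV=|W|^{-1/2}[\mR_a\mV]_{a\in W}$, with the blocks placed side by side. Since $\mE_a=\sum_\kappa\xi_\kappa\mX_\kappa\mR_a$, we have
\[
\row{\mE\mV}=\Big\|\sum_\kappa\xi_\kappa\mM_\kappa\Big\|,\qquad\mM_\kappa=\nu^{-1/2}\mX_\kappa\widetilde\mV .
\]
Lemma~\ref{lem:basic} gives $\|\widetilde\mV\|\le1$ and $\|\mJ_\kappa\widetilde\mV\|^2\le q_\kappa$. Recall that $\mX_\kappa=\mX_\kappa\mJ_\kappa$. From \eqref{eq:e1} and \eqref{eq:e2} we obtain $\norm{\mM_\kappa}\le2\alpha q_\kappa$ and
\[
\sum_\kappa\frac{\mM_\kappa\mM_\kappa^*}{q_\kappa}\preceq\frac1\nu\sum_\kappa\mX_\kappa\mX_\kappa^*\preceq4\alpha^2\mI,\qquad
\sum_\kappa\frac{\mM_\kappa^*\mM_\kappa}{q_\kappa}\preceq4\alpha^2\sum_\kappa\widetilde\mV^*\mJ_\kappa\widetilde\mV\preceq4\alpha^2\mI .
\]
So $\row{\mE\mV}\le\alpha/8$ except with probability $\delta_0$.

To finish, write $\PT(\mE)=\mU\mA'+\mB'\mV^*$ with $\mA'=\mU^*\mE$ and $\mB'=(\mI-\mU\mU^*)\mE\mV$. On the three events above, $\norm{\mA'}$, $\norm{\mB'}$ and $\col{\mA'}$ are at most $\alpha/8$. By \eqref{eq:rules},
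\[
\row{\mB'}\le\row{\mE\mV}+\row\mU\norm{\mU^*\mE\mV}\le\frac\alpha4 .
\]
Hence $\PT(\mE)$ is $(\alpha/2)$-regular.\qed

\section{Auxiliary Results}\label{sec:aux}
The first two lemmas are deterministic consequences of \eqref{eq:inc}.

\begin{lemma}\label{lem:basic}
The matrix $\widetilde\mV=|W|^{-1/2}[\mR_a\mV]_{a\in W}$ satisfies $\|\widetilde\mV\|\le1$ and $\|\mJ_\kappa\widetilde\mV\|^2\le\ell_\kappa$. Moreover, $\norm{\PT\Pi_\kappa}^2\le q_\kappa$.
\end{lemma}
\begin{proof}
We have $\widetilde\mV\widetilde\mV^*=\avg_a\mR_a\mV\mV^*\mR_a^*\preceq\mI$. By \eqref{eq:shift} and \eqref{eq:inc},
\[
\|\mJ_\kappa\widetilde\mV\|_{\mathsf F}^2=\avg_a\fro{\mJ_{\kappa-a}\mV}^2\le\ell_\kappa .
\]
An element of the range of $\Pi_\kappa$ has the form $\cH(\mX)$ with $\mX=\mX\mJ_\kappa$, and its squared Frobenius norm is $|W|\fro\mX^2$. Its block rows have disjoint supports, so
\[
\fro{\mU^*\cH(\mX)}^2=\sum_{a\in W}\fro{\mU_a^*\mX}^2\le\nu|W|\fro\mX^2 .
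\]
In addition,
\[
\fro{\cH(\mX)\mV}^2=|W|\,\|\mX\mJ_\kappa\widetilde\mV\|_{\mathsf F}^2\le\ell_\kappa|W|\fro\mX^2 .
\]
The sum of the two left-hand sides is at least $\fro{\PT\cH(\mX)}^2$.
\end{proof}

\begin{lemma}\label{lem:reg}
If $\mZ$ is $\alpha$-regular, then the matrices $\mX_\kappa=\cM(\mZ)\mJ_\kappa$ satisfy \eqref{eq:e1}--\eqref{eq:e3}.
\end{lemma}
\begin{proof}
For any product $\mB\mA$ of the size of $\mZ$, \eqref{eq:shift} gives
\[
\cM(\mB\mA)\mJ_\kappa=\avg_a\mB_a\mA\mJ_{\kappa-a}\mR_a^* .
\]
This is $|W|^{-1}$ times the product of a block row with blocks $\mB_a$ and a block column with blocks $\mA\mJ_{\kappa-a}\mR_a^*$. We bound the former in the spectral norm and the latter in the Frobenius norm. With \eqref{eq:omega}, this yields
\[
\fro{\cM(\mB\mA)\mJ_\kappa}\le\big\|\avg_a\mB_a\mB_a^*\big\|^{1/2}\Big(\avg_a\fro{\mA\mJ_{\kappa-a}}^2\Big)^{1/2}\le\sqrt{\nu q_\kappa}\,\row\mB\col\mA .
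\]
Applying this to the two terms of $\mZ=\mU\mA+\mB\mV^*$ proves \eqref{eq:e1}.

By \eqref{eq:rules}, both $\row\mZ$ and $\col\mZ$ are at most $2\alpha$. The convexity of $\mX\mapsto\mX\mX^*$ gives
\[
\sum_\kappa\mX_\kappa\mX_\kappa^*=\cM(\mZ)\cM(\mZ)^*\preceq\avg_a\mZ_a\mZ_a^*\preceq4\alpha^2\nu\mI ,
\]
which is \eqref{eq:e2}.

Finally, convexity and \eqref{eq:omega} give $\fro{\mX_\kappa}^2/q_\kappa\le\avg_a\fro{\mZ_a\mJ_{\kappa-a}}^2/\omega_{\kappa-a}$. We sum this over $\kappa\in\kappa_0+W-W$. Each pair $(a,\kappa-a)$ occurs at most once, so the sum is at most
\[
\frac1{|W|}\sum_{j\in\kappa_0+W-W-W}\frac{\fro{\mZ\mJ_j}^2}{\omega_j}.
\]
The index set is covered by $3^D$ translates of $-W$, and each translate contributes at most $\col\mZ^2\le4\alpha^2$. This proves \eqref{eq:e3}.
\end{proof}

The last lemma shows that random signs spread the leverage evenly. We use the following concentration inequality \cite[Theorem 6.10]{blm}. If $f$ is a convex $1$-Lipschitz function on $\mathbb R^n$ and $\bm\varepsilon$ is a vector of independent uniform signs, then $\mathbb P\{f(\bm\varepsilon)>\mathbb Ef(\bm\varepsilon)+\tau\}\le e^{-\tau^2/8}$.

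\begin{lemma}\label{lem:signs}
Let $s\le w$ and let $u(t)=\varepsilon_tv(t)$ as in Corollary~\ref{cor:unif}. With probability at least $1-\delta$,
\[
\max_{\kappa\in Q}\ell_\kappa(u)\le\frac{2(3w)^D+16\log(P^D/\delta)}{P^D}.
\]
\end{lemma}
\begin{proof}
Let $\mF$ be the unitary DFT matrix. Let the columns of $\bm\Psi$ form an orthonormal basis for the span of the vectors $[v(t)e^{-2\pi i\ip bt/N}]_{t\in G}$, $b\in W-W-S$. This matrix is deterministic and has at most $(3w)^D$ columns. The columns of $\mF\diag(\bm\varepsilon)\bm\Psi$ form an orthonormal basis of $\mathcal U$. So $\ell_\kappa(u)=f(\bm\varepsilon)^2$, where
\[
f(\vg)=\fro{\mJ_\kappa\mF\diag(\vg)\bm\Psi}.
\]
Every column of $\mJ_\kappa\mF$ has squared norm $P^{-D}$. Hence $\mathbb Ef(\bm\varepsilon)^2=P^{-D}\fro{\bm\Psi}^2\le(3w/P)^D$, and
\[
f(\vg)\le\fro{\mJ_\kappa\mF\diag(\vg)}=P^{-D/2}\norm\vg .
\]
Thus $f$ is a seminorm with Lipschitz constant at most $P^{-D/2}$. Apply the concentration inequality to $P^{D/2}f$ with $\tau^2=8\log(P^D/\delta)$, and take a union bound over $\kappa$.
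\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Put $b=(3w)^D+\log(1/\delta)$, so that $m_0b\le P^D\le2^Dm_0b$. Since $m_0\le w$, we have $\log(P^D/\delta)\le cb$. So Lemma~\ref{lem:signs} gives $\max_\kappa\ell_\kappa(u)\le c/m_0$ with probability at least $1-\delta$. Since $m_0\le m$, we also have $\Lambda\le c\log(2ms/\delta)$. On this event Assumption~\ref{as:samp} holds, and we apply Theorem~\ref{thm:main} conditionally on the signs.
\end{proof}

\section{Conclusion}\label{sec:end}
We have shown that minimizing the nuclear norm of the vectorized Hankel matrix completes multi-coil Fourier data without calibration and without sparsity. The acceleration is within a factor $O(\log^2(ms))$ of the effective number of coils, at every sufficiently high resolution. The main new ingredients are a spectral norm version of block incoherence, a trace bound for it that holds for all arrays, and an analysis of periodic sampling whose logarithms do not involve the number of pixels.

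The result concerns orders of magnitude. We have not optimized the constants, and we do not claim that the bounds are informative for arrays of clinical size. Theorem~\ref{thm:main} uses a window that is wider than the coil kernel by a factor of order $m_0$, and its best rate requires $N$ to be at least of order $sm_0^{1+1/D}$. Theorem~\ref{thm:gen} allows narrower windows, but the parameter $\nu$ must then be bounded for the array at hand. It remains to decide whether the logarithmic factor can be removed, and whether the gain from the coils can be multiplied by a further gain from sparsity.

\end{document}
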